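\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ben}{\begin{enumerate}}
\newcommand{\een}{\end{enumerate}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathsf m}
\newcommand{\La}{\Lambda}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Connected Polish groups without arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nontrivial connected Polish groups which contain no arc, and in fact no continuum with more than one point. This answers a question of Arhangel'skii and van Mill. One example is Boolean and another is a closed additive subgroup of the Hilbert space. The groups are completions of free Boolean and free abelian groups with respect to Graev type norms, obtained by averaging over partitions of the set of generators.

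As an application, every abelian Polish group $A$ is a closed subgroup of a connected monothetic Polish group in which each continuum lies in a coset of $A$. In contrast, every connected balanced Polish group which is not abelian contains an arc. Together these results describe the closed subgroups of connected balanced Polish groups without arcs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Arcs in connected groups}
A topological group is \emph{Polish} if its topology comes from a complete separable metric. An \emph{arc} is a homeomorphic copy of $[0,1]$, and a \emph{continuum} is a nonempty compact connected metrizable space. A space is \emph{punctiform} if every continuum in it is a single point. In particular, such a space contains no arcs.

Two classical theorems produce arcs in a nontrivial connected Polish group $G$. If $G$ is locally compact, this is a result of Gleason \cite{Gl}. If $G$ is locally connected, it follows from the Mazurkiewicz--Moore--Menger theorem \cite[6.3.11]{Eng}. The general case is the first open problem singled out by Arhangel'skii and van Mill in their paper on the dimension theory of topological groups.

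\begin{quest} \label{q:main} \emph{\cite{AvM}}
Does every nontrivial connected Polish group contain an arc?
\end{quest}

We know of no earlier solution. In Theorem \ref{t:main} we show that the answer is negative in a strong sense: there are nontrivial connected Polish groups which are punctiform. Such a group can be chosen Boolean, or it can be chosen to be a closed additive subgroup of $\ell^2$.

\subsection{Related examples}

\begin{remark} \label{r:known}
Examples are known when one of the three requirements in Question \ref{q:main} is dropped.
\ben
\item (Without completeness) Jones \cite{Jones} found a discontinuous additive function $\R\to\R$ with connected graph. This graph is a punctiform subgroup of the plane.
\item (Without connectedness) The complete Erd\H os space \cite{Erd} is a totally disconnected Polish group of dimension one. Stevens \cite{St} constructed totally disconnected complete metric groups which are generated by every neighborhood of the identity.
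\item (Without the group structure) The end points of the Lelek fan, together with its vertex, form a connected punctiform Polish space \cite{Lel}.
\een
\end{remark}

Closed subgroups of Banach spaces were studied in \cite{ADG,DGK}. A nondiscrete \emph{weakly} closed subgroup of $\ell^2$ which contains no line is homeomorphic to the complete Erd\H os space \cite{DGK}, so it is not connected. The integer-valued functions in $L^2[0,1]$ form a closed connected subgroup without lines, but this subgroup is path connected.

\subsection{Free groups and partitions}
A group generated by a connected set containing the identity is connected, and so is its completion. It is therefore natural to form a free group over a space as in Remark \ref{r:known}.3. The difficulty is that completion may create arcs.

We control the completion by an idea from the work of Megrelishvili and Shlossberg \cite{MS} on free non-archimedean groups. A partition $\eps$ of a space $X$ induces a homomorphism from the free group over $X$ onto the discrete free group over $X/\eps$. These homomorphisms determine the topologies of the free balanced, free abelian and free Boolean non-archimedean groups \cite[Theorems 4.13 and 4.14]{MS}. For ultra-metric spaces the Boolean topology is also given by a Graev type ultra-norm \cite[Theorem 8.2]{MS}.

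The groups of \cite{MS} are zero-dimensional, because each of these homomorphisms is continuous. In Section \ref{s:norm} we instead \emph{integrate} over a measurable family of partitions. The resulting completion is connected, by a version of the argument of Erd\H os \cite{Erd} (Section \ref{s:conn}). On each compact subset, however, suitable homomorphisms into discrete groups can be recovered up to a small error. This excludes continua (Section \ref{s:cont}). In the Appendix we deduce the same conclusion for the usual Graev norm \cite{Gr} over the same set of generators.

\subsection{Embeddings and balanced groups}
Hartman and Mycielski \cite{HM} embedded every topological group into a path connected one. Section \ref{s:emb} gives an opposite result for abelian Polish groups. Every such group $A$ embeds into a connected monothetic Polish group in which each continuum lies in a coset of $A$ (Theorem \ref{t:emb}).

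In Section \ref{s:bal} we show that Question \ref{q:main} has a positive answer for balanced groups which are not abelian (Theorem \ref{t:bal}). Hence a Polish group is a closed subgroup of a connected balanced Polish group without arcs exactly when it is abelian and has no arcs (Corollary \ref{c:char}).

\subsection{Preliminaries and notations}
All groups are Hausdorff. A group is \emph{monothetic} if it has a dense cyclic subgroup, \emph{Boolean} if $x^2=e$ for all $x$, and \emph{balanced} if its identity has a base of conjugation invariant neighborhoods. We write $\N=\{1,2,\dots\}$, and $\m$ is the Lebesgue measure. Measurable functions which agree almost everywhere are identified.

Throughout, $\La$ is a nontrivial countable discrete abelian group. For a set $T$, the group $\La(T)$ consists of the finite formal sums $\sum_{r\in T}\lambda_r r$ with $\lambda_r\in\La$. Thus $\Z(T)$ is the free abelian group and $\Z_2(T)$ is the free Boolean group over $T$.

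\section{Some facts about continua and measurable functions}

\begin{fact} \label{f:bump} \emph{\cite[Corollary 5.5]{Nad}}
Let $K$ be a continuum with more than one point. Every neighborhood of a point of $K$ contains a subcontinuum with more than one point.
\end{fact}

\begin{lemma} \label{l:punct}
\ben
\item A space which admits a continuous injection into a punctiform metrizable space is punctiform.
\item If $G$ is a punctiform abelian Polish group and $D$ is a discrete subgroup, then $G/D$ is punctiform.
\een
\end{lemma}
\begin{proof}
(1) is clear. For (2), the quotient map is a local homeomorphism. So each point of $G/D$ has a punctiform neighborhood, and Fact \ref{f:bump} applies.
\end{proof}

The next lemma says that a connected family of nearly constant functions cannot change its prevailing value. For $0<h\le 1$ and a measurable function $f$ from $(0,h)$ to $\La$, put
$$
\osc_h(f):=(\m\times\m)\{(t',t)\in(0,h)^2:\ f(t')\ne f(t)\}.
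$$
Measurable $\La$-valued functions on an interval carry the metric $\m\{f\neq g\}$.

\begin{lemma} \label{l:maj}
\ben
\item $|\osc_h(f)-\osc_h(g)|\le 2\m\{f\ne g\}$.
\item Let $\mathcal K$ be a connected set of measurable functions $(0,h)\to\La$. Suppose that $0\in\mathcal K$ and that $\osc_h(f)<h^2/4$ for all $f\in \mathcal K$. Then
$$\m\{f\ne0\}\le \osc_h(f)/h \quad\text{for all } f\in\mathcal K.$$
\een
\end{lemma}
\begin{proof}
(1) The two subsets of $(0,h)^2$ differ only at pairs which have a coordinate in $\{f\neq g\}$.

(2) By Fubini's theorem, $\osc_h(f)=\int_0^h\m\{f\ne f(t)\}\,dt$. So each $f\in\mathcal K$ has a value $\lambda(f)$ with
$$\m\{f\neq\lambda(f)\}\le\osc_h(f)/h<h/4.$$
This value is unique. If $\lambda(f)\ne\lambda(g)$, then $\m\{f\ne g\}>h/2$. Hence $\lambda(\cdot)$ is locally constant on $\mathcal K$. By connectedness it is identically equal to $\lambda(0)=0$.
\end{proof}

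\section{Graev type norms defined by partitions} \label{s:norm}

\subsection{The generators}
Let $T$ be the set of all finite sequences $s=(n_1,\dots,n_k)$, with $k\ge0$ and $n_i\in\N$, whose \emph{height}
$$
h(s):=1-\sum_{i=1}^k\frac1{n_i}
$$
is positive. We write $s\preceq r$ if $s$ is an initial segment of $r$. The sequence $s^\frown n$ is obtained by appending $n$ to $s$, and $s^-$ is obtained by deleting the last term of a nonempty $s$. Define the \emph{weight} of $s$ by
$$
w(\emptyset):=1,\qquad w(s):=h(s^-)-h(s)=1/n_k\quad (s\neq\emptyset).
$$
All heights are rational, and $\sum_{q\preceq s}w(q)=2-h(s)$.

\subsection{The norm}
Let $\Omega:=T\times(0,1)$, with the $\sigma$-finite measure given by $\mu(\{s\}\times B):=w(s)\m(B)$. Denote by $S(\La)$ the group of measurable functions $u:\Omega\to\La$ for which
$$
|u|:=\mu\{u\ne0\}<\infty .
$$
The invariant metric $|u-v|$ makes $S(\La)$ a Polish group. Indeed, a Cauchy sequence has a subsequence which is eventually constant at almost every point, and this gives completeness. Step functions with rational end points form a countable dense set.

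For $u\in S(\La)$, $s\in T$ and $V\subseteq T$ put
$$
u_s:=u(s,\cdot),\qquad |u|_V:=\sum_{q\in V}w(q)\,\m\{u_q\ne0\}.
$$
The maps $u\mapsto u_s$ and $u\mapsto|u|_V$ are continuous, and $|u|_T=|u|$.

Each point $(s,t)\in\Omega$ determines a partition of $T$ into the set $\{r\succeq s: h(r)>t\}$ and its complement. Adding the coefficients over this set is a homomorphism $\La(T)\to\La$. We use all these homomorphisms at once and regard $v=\sum_r\lambda_r r\in\La(T)$ as the function
\begin{equation} \label{e:vs}
v_s(t)=\sum\{\lambda_r:\ r\succeq s,\ h(r)>t\}.
\end{equation}
Equivalently, $v=\sum_r\lambda_r1_{R_r}$, where
$$
R_r:=\{s\in T: s\preceq r\}\times(0,h(r)).
$$
If $s$ is $\preceq$-maximal among the points with $\lambda_s\ne0$, then $v_s=\lambda_s$ on $(0,h(s))$. So we have identified $\La(T)$ with a subgroup of $S(\La)$. The same argument shows that the functions $1_{R_r}$ are linearly independent over $\R$.

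\begin{defi} \label{d:C}
\ben
\item The completion of $(\La(T),|\cdot|)$ is the closure of $\La(T)$ in $S(\La)$. Notation: $C(\La)$.
\item The closure of $\Z(T)$ in the real Hilbert space $L^2(\mu)$ is denoted by $C_2$.
\een
\end{defi}

These are nontrivial abelian Polish groups, and $C(\Z_2)$ is Boolean.

\begin{lemma} \label{l:rect}
\ben
\item $\mu(R_s)\le 2h(s)$ for every $s\in T$.
\item $\mu(R_s\triangle R_r)\le2(h(s)-h(r))$ whenever $s\preceq r$.
\een
\end{lemma}
\begin{proof}
(1) We have $\mu(R_s)=(2-h(s))h(s)$.

(2) Put $\delta=h(s)-h(r)$. Then $\mu(R_s\setminus R_r)=(2-h(s))\delta$ and $\mu(R_r\setminus R_s)=\delta h(r)$. The sum is $(2-\delta)\delta$.
\end{proof}

\section{Connectedness of the completions} \label{s:conn}

The proof of the following lemma adapts the argument by which Erd\H os \cite{Erd} showed that his space has no nonempty bounded clopen subset.

\begin{lemma} \label{l:erd}
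Let $(M,d)$ be a complete metric space, $o\in M$, and let $\varphi:T\to M$ satisfy
$$
d(\varphi(s),o)\le2\sqrt{h(s)},\qquad d(\varphi(s),\varphi(r))\le2\sqrt{h(s)-h(r)}\quad(s\preceq r).
$$
Then the closure $Y$ of $\varphi(T)\cup\{o\}$ is connected.
\end{lemma}
\begin{proof}
Otherwise $Y$ has a nonempty clopen subset $U$ with $o\notin U$. Choose $s_0\in T$ with $\varphi(s_0)\in U$. We construct $s_0\preceq s_1\preceq\cdots$ such that, for all $n\in\N$,
\begin{equation} \label{e:bd}
\varphi(s_n)\in U,\qquad \dist(\varphi(s_n),Y\setminus U)\le2/\sqrt n .
\end{equation}
Given $s_{n-1}$, put $r_0=s_{n-1}$, and put $r_{j+1}=r_j{}^\frown n$ as long as $h(r_j)>1/n$. This process stops at some $r_l$ with $h(r_l)\le1/n$. The list
$$\varphi(r_0),\ \varphi(r_1),\ \dots,\ \varphi(r_l),\ o$$
begins in $U$ and ends outside $U$. Its consecutive terms are at distance at most $2/\sqrt n$. Take for $s_n$ some $r_j$ such that $\varphi(r_j)$ is in $U$ and the next term is not. Then (\ref{e:bd}) holds.

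The heights $h(s_n)$ are positive and nonincreasing, so they converge. Hence the sequence $\varphi(s_n)$ is Cauchy. By (\ref{e:bd}), its limit belongs to both of the closed sets $U$ and $Y\setminus U$, a contradiction.
\end{proof}

\begin{thm} \label{t:conn}
The groups $C(\La)$ and $C_2$ are connected.
\end{thm}
\begin{proof}
Fix $\lambda\in\La$ and put $\varphi(s)=\lambda1_{R_s}\in C(\La)$ and $o=0$. Since $x\le\sqrt x$ on $[0,1]$, Lemma \ref{l:rect} gives the hypotheses of Lemma \ref{l:erd}. So the component of $0$ contains every $\lambda1_{R_s}$. This component is a closed subgroup, and therefore it is all of $C(\La)$.

For $C_2$ argue in the same way with $\varphi(s)=1_{R_s}$, using $\|1_R-1_{R'}\|_2=\sqrt{\mu(R\triangle R')}$.
\end{proof}

\section{Continua in the completions} \label{s:cont}

\subsection{Finite partitions}
Let $F\subset T$ be a \emph{finite subtree}, that is, a nonempty finite set closed under initial segments. For $s\in F$, let $V_s$ be the set of those $q\in T\setminus F$ whose longest initial segment in $F$ is $s$. The sets $\{s\}\cup V_s$, for $s\in F$, form a partition of $T$. For $u\in C(\La)$ and $s\in F$ define
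$$
\partial_su:=u_s-\sum\{u_r:\ r\in F\setminus\{\emptyset\},\ r^-=s\}.
$$
This is a function on $(0,1)$ which depends continuously and additively on $u$. For $v=\sum_r\lambda_r r\in\La(T)$, formula (\ref{e:vs}) gives
\begin{equation} \label{e:ds}
\partial_sv(t)=\sum\{\lambda_r:\ r\in\{s\}\cup V_s,\ h(r)>t\}.
\end{equation}
So for small $t$ the values $\partial_sv(t)$, $s\in F$, are the coordinates of the image of $v$ in the discrete group $\La(F)$ associated with this partition. Assertion (3) below shows how much of this homomorphism survives in the completion.

\begin{lemma} \label{l:key}
Let $u\in C(\La)$ and $s,r\in F$. Then:
\ben
\item $\partial_su=0$ almost everywhere on $(h(s),1)$;
\item $u_r=\sum\{\partial_su:\ s\in F,\ s\succeq r\}$;
\item $\osc_{h(s)}(\partial_su)\le2|u|_{V_s}$.
\een
\end{lemma}
\begin{proof}
Each assertion defines a closed subset of $C(\La)$; for (3) use Lemma \ref{l:maj}.1. So we may assume that $u=v=\sum_r\lambda_r r\in\La(T)$. Now (1) follows from (\ref{e:ds}), and the sum in (2) telescopes.

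(3) Let $0<t'<t<h(s)$ be irrational. By (\ref{e:ds}),
$$
\partial_sv(t')-\partial_sv(t)=\sum\{\lambda_r:\ r\in V_s,\ t'<h(r)<t\}.
$$
Put
$$Q_t:=\{q\in V_s:\ h(q)<t<h(q)+w(q)\},$$
and recall that $h(q)+w(q)=h(q^-)$. Suppose that $r\in V_s$ and $h(r)<t$. Along the initial segments leading from $s$ to $r$, the height decreases strictly from $h(s)>t$ to $h(r)<t$. Hence exactly one initial segment of $r$ belongs to $Q_t$. Conversely, if $r\succeq q\in Q_t$, then $r\in V_s$ and $h(r)<t$. Grouping the terms and using (\ref{e:vs}), we obtain
$$
\partial_sv(t')-\partial_sv(t)=\sum_{q\in Q_t}v_q(t'),
$$
where only finitely many terms are nonzero. Thus, if $\partial_sv(t')\ne\partial_sv(t)$, then the pair $(t',t)$ belongs to
$$
\bigcup_{q\in V_s}\{v_q\ne0\}\times\bigl(h(q),\,h(q)+w(q)\bigr).
$$
This set has measure at most $\sum_{q\in V_s}w(q)\m\{v_q\ne0\}=|v|_{V_s}$. By symmetry, the pairs with $t'>t$ contribute at most the same amount.
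\end{proof}

\subsection{The solution of the problem}

\begin{thm} \label{t:main}
The groups $C(\La)$ and $C_2$ are nontrivial, connected, punctiform Polish groups. In particular:
\ben
\item there is a nontrivial connected Boolean Polish group without arcs;
\item $\ell^2$ has a nontrivial closed connected additive subgroup without arcs.
\een
\end{thm}
\begin{proof}
By Theorem \ref{t:conn}, it remains to show that the groups are punctiform. Let $K\subset C(\La)$ be a continuum. After a translation, $0\in K$. Fix $r\in T$ and $0<\eta<1$.

\vskip 0.2cm
\noindent\textbf{Claim 1:} There is a finite subtree $F$ containing $r$ such that $|u|_{T\setminus F}<\eta^2/8$ for all $u\in K$.

\vskip 0.1cm
Cover $K$ by finitely many open balls of radius $\eta^2/8$ with centers in $\La(T)$. Let $F$ be a finite subtree containing $r$ and every generator which occurs in one of these centers. By (\ref{e:vs}), each center $v$ satisfies $v_q=0$ for $q\notin F$. So $|u|_{T\setminus F}\le|u-v|$, and the claim follows.

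\vskip 0.2cm
\noindent\textbf{Claim 2:} If $s\in F$ and $h(s)>\eta$, then $\m\{\partial_su\ne0\}\le2|u|_{V_s}/\eta$ for all $u\in K$.

\vskip 0.1cm
The restrictions to $(0,h(s))$ of the functions $\partial_su$, $u\in K$, form a connected set containing $0$. By Lemma \ref{l:key}.3 and Claim 1,
$$
\osc_{h(s)}(\partial_su)\le2|u|_{V_s}<\eta^2/4<h(s)^2/4 .
$$
The claim now follows from Lemmas \ref{l:maj}.2 and \ref{l:key}.1.

\vskip 0.2cm
Let $u\in K$, and write $u_r$ as in Lemma \ref{l:key}.2. The terms with $h(s)\le\eta$ all vanish outside $(0,\eta]$. Claim 2 applies to the other terms. The sets $V_s$ partition $T\setminus F$, so
$$
\m\{u_r\ne0\}\le\eta+\frac2\eta\sum_{s\in F}|u|_{V_s}=\eta+\frac2\eta\,|u|_{T\setminus F}<2\eta .
$$
Since $\eta$ and $r$ were arbitrary, $u=0$. Hence $K=\{0\}$, and $C(\La)$ is punctiform.

Every $u\in C_2$ is integer-valued, and so $|u|\le\|u\|_2^2$. Therefore $C_2\subseteq C(\Z)$ and the inclusion is continuous. By Lemma \ref{l:punct}.1, $C_2$ is punctiform.

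Finally, (1) holds for $C(\Z_2)$. Assertion (2) holds for $C_2$, because $L^2(\mu)$ is isometric to $\ell^2$.
\end{proof}

We have not determined the dimension of these groups.

\begin{quest}
Is there a nontrivial connected Polish group of finite dimension which contains no arc?
\end{quest}

\section{Embeddings into connected monothetic groups} \label{s:emb}

Morris and Pestov \cite{MP} proved that every separable abelian topological group embeds into a monothetic one. As in their work, we obtain a monothetic group by making large multiples of suitable elements take prescribed values. The use of $C_2$ makes the larger group connected without adding continua.

\begin{thm} \label{t:emb}
Every abelian Polish group $A$ is a closed subgroup of a nontrivial connected monothetic Polish group $H$ such that every continuum in $H$ lies in a coset of $A$.
\end{thm}
\begin{proof}
Let $P=A\times C_2$, and let $p:P\to C_2\subset L^2(\mu)$ be the projection. Fix a countable dense set $Q\subset P$ containing $0$. Let $(a_i,b_i,\eps_i)$, $i\in\N$, enumerate $Q\times Q\times\{1/n:n\in\N\}$.

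We choose $c_i\in C_2$ and $k_i\in\N$ by recursion, and put
$$
y_i:=a_i+(0,c_i),\qquad z_i:=k_iy_i-b_i .
$$
Let $E_i$ be the real linear span of $\{p(z_j):j<i\}$. The set $T$ has infinitely many elements of height less than any given positive number. So infinitely many of the linearly independent vectors $1_{R_s}$ have norm less than $\eps_i$. Let $c_i$ be one of them which lies outside the finite-dimensional space $E_i+\R p(a_i)$. Then $p(y_i)\notin E_i$, and we can choose $k_i$ so large that $\dist(p(z_i),E_i)\ge1$.

Let $D$ be the subgroup generated by all $z_i$. A nonzero element $z\in D$ is an integer combination of the $z_i$. Looking at the largest index with a nonzero coefficient, we see that $\|p(z)\|_2\ge1$. Hence $D$ and $p(D)$ are discrete, and so closed, subgroups. The group $H:=P/D$ is Polish. It is nontrivial because $P$ is not discrete. Let $\pi:P\to H$ be the quotient map.

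\vskip 0.2cm
\noindent\textbf{Claim 1:} $\pi$ embeds $A=A\times\{0\}$ as a closed subgroup, and every continuum in $H$ lies in a coset of $\pi(A)$.

\vskip 0.1cm
The open map $\pi$ is injective on the open set $\{x:\|p(x)\|_2<1/2\}$, which contains $A$. So $\pi|_A$ is an embedding. Its image is the kernel of the continuous homomorphism $H\to C_2/p(D)$ induced by $p$, and hence it is closed. The group $C_2/p(D)$ is punctiform by Theorem \ref{t:main} and Lemma \ref{l:punct}.2. So this homomorphism is constant on every continuum.

\vskip 0.2cm
\noindent\textbf{Claim 2:} $H$ is connected.

\vskip 0.1cm
Given $b\in Q$, take $i$ with $a_i=0$ and $b_i=b$. Then $\pi(b)=\pi(0,k_ic_i)$. Thus the connected set $\pi(\{0\}\times C_2)$ contains the dense set $\pi(Q)$.

\vskip 0.2cm
\noindent\textbf{Claim 3:} $H$ is monothetic.

\vskip 0.1cm
For a nonempty open set $W\subseteq H$, the set
$$O_W:=\{x\in H:\ kx\in W\text{ for some }k\in\N\}$$
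is open. Choose $b\in Q$ with $\pi(b)\in W$. Whenever $b_i=b$ we have $k_i\pi(y_i)=\pi(b)$, so $\pi(y_i)\in O_W$. The points $y_i$ with $b_i=b$ approximate every $a\in Q$. Hence $O_W$ is dense. By the Baire theorem, some $x$ belongs to $O_W$ for all $W$ in a countable base. The multiples of $x$ are dense in $H$.
\end{proof}

Taking $A=\{0\}$ we obtain one more answer to Question \ref{q:main}.

\begin{corol}
There is a nontrivial connected monothetic Polish group which is punctiform.
\end{corol}

\section{Arcs in balanced groups} \label{s:bal}

All the examples above are abelian. For balanced groups this cannot be avoided. The proof builds a path by successive refinement of chains, as in the Mazurkiewicz--Moore--Menger theorem, with commutators taking the place of small connected sets. We write $[a,b]=aba^{-1}b^{-1}$.

\begin{fact} \label{f:klee} \emph{(Klee \cite{Klee})}
A completely metrizable balanced group admits a compatible complete two-sided invariant metric.
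\end{fact}

\begin{thm} \label{t:bal}
Let $G$ be a completely metrizable balanced group with no proper open subgroup. Then the commutator subgroup of $G$ lies in the path component of the identity. In particular, every connected balanced Polish group which is not abelian contains an arc.
\end{thm}
\begin{proof}
Take a metric $d$ as in Fact \ref{f:klee} and put $\|x\|=d(e,x)$. For $\delta>0$ let
$$K_\delta:=\{[a,b]:\ a,b\in G,\ \|a\|\le\delta\}.$$
This set is invariant under conjugation, and its elements have norm at most $2\delta$.

\vskip 0.2cm
\noindent\textbf{Claim:} Let $c\in K_\delta$ and $\delta'>0$. There are $l\ge2$ and $e=z_0,z_1,\dots,z_l=c$ in $K_\delta$ such that $z_{j-1}^{-1}z_j\in K_{\delta'}$ for $1\le j\le l$.

\vskip 0.1cm
Write $c=[a,b]$ with $\|a\|\le\delta$. The ball of radius $\delta'$ about $e$ generates an open subgroup, which must be $G$. So $b=y_1\cdots y_l$ with $\|y_j\|\le\delta'$, and we may take $l\ge2$. Put $z_j=[a,y_1\cdots y_j]$. The identities
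$$
[a,xy]=[a,x]\cdot x[a,y]x^{-1},\qquad [a,y]=[aya^{-1},a^{-1}]
$$
show that $z_{j-1}^{-1}z_j$ is conjugate to $[a,y_j]$ and that $[a,y_j]\in K_{\delta'}$. This proves the claim.

\vskip 0.2cm
Let $c$ be a commutator. Choose $\delta_0>0$ with $c\in K_{\delta_0}$ and put $\delta_k=2^{-k}\delta_0$. We construct finite sets $\{0,1\}=P_0\subset P_1\subset\cdots\subset[0,1]$ and a map $\gamma$ from their union $P$ to $G$ such that
$$\gamma(t)^{-1}\gamma(t')\in K_{\delta_k}\quad\text{for consecutive points } t<t' \text{ of } P_k.$$
Start with $\gamma(0)=e$ and $\gamma(1)=c$. Given consecutive $t<t'$ in $P_k$, apply the Claim to $\gamma(t)^{-1}\gamma(t')$ with $\delta=\delta_k$ and $\delta'=\delta_{k+1}$. Divide $[t,t']$ into $l$ equal parts, put the division points into $P_{k+1}$, and assign the value $\gamma(t)z_j$ to the $j$-th of them.

Each of these values is within $2\delta_k$ of $\gamma(t)$. By iteration,
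$$
d(\gamma(t),\gamma(x))\le\sum_{i\ge k}2\delta_i=4\delta_k\quad\text{for all }x\in P\cap[t,t'].
$$
So $\gamma$ is uniformly continuous. The set $P$ is dense in $[0,1]$ because $l\ge2$ at every step. By completeness, $\gamma$ extends to a path from $e$ to $c$.

The path component of $e$ is a subgroup, so the first assertion follows. For the second, a connected group has no proper open subgroup, and the image of a nonconstant path in a Hausdorff space contains an arc.
\end{proof}

\begin{corol} \label{c:char}
For a Polish group $A$ the following conditions are equivalent:
\ben
\item $A$ is a closed subgroup of a connected balanced Polish group without arcs;
\item $A$ is a closed subgroup of a connected monothetic Polish group without arcs;
\item $A$ is abelian and contains no arcs.
\een
The same holds with punctiform groups in place of groups without arcs.
\end{corol}
\begin{proof}
(1) $\Rightarrow$ (3) follows from Theorem \ref{t:bal}, and (3) $\Rightarrow$ (2) from Theorem \ref{t:emb}. For (2) $\Rightarrow$ (1), a monothetic group is abelian and hence balanced.
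\end{proof}

The proof of Theorem \ref{t:bal} uses the two-sided invariance of the metric, and it leaves the following case open.

\begin{quest}
Does every connected Polish group which is not abelian contain an arc?
\end{quest}

\section{Appendix}

We show that the usual Graev construction over the same generators also answers Question \ref{q:main}. Let $B(T)=\Z_2(T)$. On the subset $T\cup\{0\}$ consider the metric $\rho(x,y)=|x+y|$. Its Graev extension is the norm
$$
\|v\|_{Gr}:=\inf\Bigl\{\sum_i\rho(x_i,y_i):\ v=\sum_i(x_i+y_i),\ \ x_i,y_i\in T\cup\{0\}\Bigr\}.
$$
Clearly $|v|\le\|v\|_{Gr}$, with equality for $v=x+y$, where $x,y\in T\cup\{0\}$.

\begin{thm}
The completion $\widehat B$ of $(B(T),\|\cdot\|_{Gr})$ is a connected punctiform Polish group.
\end{thm}
\begin{proof}
Connectedness follows from Lemma \ref{l:erd}, as in Theorem \ref{t:conn}. The identity map of $B(T)$ extends to a continuous homomorphism $j:\widehat B\to C(\Z_2)$. By Lemma \ref{l:punct}.1, it is enough to show that $j$ is injective. For $0<\eta<1$, let $L_\eta$ be the subgroup generated by $\{s\in T:h(s)\le\eta\}$. Distances below refer to $\|\cdot\|_{Gr}$.

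\vskip 0.2cm
\noindent\textbf{Claim 1:} $\dist(v,L_\eta)\le2|v|/\eta$ for every $v\in B(T)$.

\vskip 0.1cm
By Fubini's theorem, there is $t\in(0,\eta)$ for which the finite set $S=\{s:v_s(t)=1\}$ has total weight at most $|v|/\eta$. Put $\emptyset^-:=0$ and $v':=\sum_{s\in S}(s+s^-)$. The coefficient of $r\in T$ in $v'$ is $v_r(t)+\sum_{q^-=r}v_q(t)$. By (\ref{e:vs}), this equals the coefficient of $r$ in $v$ if $h(r)>t$, and it is $0$ otherwise. So $v+v'\in L_\eta$. By Lemma \ref{l:rect} we have $\rho(s,s^-)\le2w(s)$, and hence $\|v'\|_{Gr}\le2|v|/\eta$.

\vskip 0.2cm
\noindent\textbf{Claim 2:} If $v$ is a sum of $k$ distinct points of $T$, then $\|v\|_{Gr}\le\dist(v,L_\eta)+2k\eta$.

\vskip 0.1cm
Call $x\in T\cup\{0\}$ \emph{low} if $x=0$ or $h(x)\le\eta$, and \emph{high} otherwise. A low point has norm at most $2\eta$. Let $\sum_i(x_i+y_i)\in v+L_\eta$, and regard the pairs $x_i,y_i$ as the edges of a finite multigraph, with lengths $\rho(x_i,y_i)$. Its high vertices of odd degree are exactly the high points of $v$.

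The vertices of odd degree in a finite multigraph can be joined in pairs by edge-disjoint paths. If such a path has two high ends $x,y$, then $\|x+y\|_{Gr}$ is at most its length. If it has just one high end $x$, then $\|x\|_{Gr}$ is at most its length plus $2\eta$. Adding these estimates and the norms of the low points of $v$ gives $\|v\|_{Gr}\le\sum_i\rho(x_i,y_i)+2k\eta$. This proves the claim.

\vskip 0.2cm
Now let $j(u)=0$, and choose $v_n\in B(T)$ converging to $u$. Then $|v_n|\to0$. By Claim 1, $u$ lies in the closure of every $L_\eta$. So $\dist(v_n,L_\eta)\le\|u-v_n\|_{Gr}$ for all $n$ and $\eta$. Apply Claim 2 to $v_n$ and let $\eta\to0$. We get $\|v_n\|_{Gr}\le\|u-v_n\|_{Gr}$, and therefore $u=0$.
\end{proof}

\end{document}
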